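\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}

\title[Groups of type FP up to measure equivalence]{Groups of type FP and Poincar\'e duality groups up to measure equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

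\begin{abstract}
We prove that there are continuum many measure equivalence classes of groups of type FP. The groups can be chosen to have cohomological dimension two, or to have property (T), or to be Poincar\'e duality groups of any given dimension $n\geq 4$. In particular, there is a four-dimensional Poincar\'e duality group which is not measure equivalent to any finitely presented group.

The proof rests on an amalgam construction which preserves homological finiteness properties and turns a Cayley graph into an invariant of measure equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Two countable groups are \emph{measure equivalent} if they have commuting measure preserving actions on a nonzero standard measure space, each with a fundamental domain of finite measure. Gromov \cite{Gr} modelled this definition on a dynamical description of quasi-isometry. Although neither relation implies the other, they raise the same first question about any class of groups: into how many equivalence classes does it fall?

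The answer is at most countable for finitely presented groups. For the homological counterparts of finite presentability the question is more delicate. Recall that a group $G$ has \emph{type FP} if the trivial module $\Z$ has a resolution of finite length by finitely generated projective $\Z G$-modules. Such a group is finitely generated and torsion-free. It is a \emph{Poincar\'e duality group of dimension $n$} if, in addition, $H^i(G,\Z G)$ is infinite cyclic for $i=n$ and zero otherwise. Bestvina and Brady \cite{BB} found the first groups of type FP that are not finitely presented, and Davis \cite{Da98} used them to obtain Poincar\'e duality groups that are not finitely presented. Leary \cite{Le} then showed that there are uncountably many groups of both kinds, and R.~Kropholler, Leary and Soroko \cite{KLS} showed that they form continuum many quasi-isometry classes.

Several uncountable families of pairwise non-measure equivalent groups are available. Gaboriau's theory of cost and $\ell^2$-Betti numbers \cite{Ga00,Ga02} yields one consisting of groups with torsion, see \cite[Proposition 5.1]{IT}. Drimbe and Vaes \cite{DV} gave one consisting of infinitely generated torsion-free groups. Finitely generated torsion-free families, even with property (T), are due to Fournier-Facio and Sun \cite[Theorem D]{FS} and to Ioana and Tucker-Drob \cite[Theorem 1.1]{IT}. In both of the last two constructions the invariant is carried by infinite cohomological dimension: \cite{FS} uses $\ell^2$-Betti numbers in infinitely many degrees, and \cite{IT} uses an infinite direct sum of torsion-free groups. These works therefore leave open whether the groups of type FP form uncountably many measure equivalence classes. We settle this question.

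\begin{theorem}\label{A}
Each of the following classes contains continuum many pairwise non-measure equivalent groups:
\begin{enumerate}
\item the groups of type FP and cohomological dimension $2$;
\item the groups of type FP with property (T);
\item the Poincar\'e duality groups of dimension $n$, for any fixed $n\geq 4$.
\end{enumerate}
\end{theorem}

It follows that each of these classes contains groups which are not measure equivalent to any finitely presented group. In particular, a Poincar\'e duality group need not be measure equivalent to the fundamental group of a closed manifold.

The dimension in (1) is optimal, since groups of cohomological dimension one are free. The range in (3) is the one obtained for isomorphism in \cite{Le} and for quasi-isometry in \cite{KLS}. Statement (3) is false for $n\leq 2$, and our method says nothing about $n=3$.

We deduce Theorem \ref{A} from a rigidity theorem. Let $Q$ be an infinite torsion-free group with a finite generating set. Let $\Gamma(Q)$ be the graph with vertex set $Q$ in which two elements are adjacent when their word distance is $1$ or $2$. In Section \ref{sec:construction} we define a group $G(Q)$ by amalgamating $Q*\Z$ with finitely many copies of one hyperbolic property (T) group, along free subgroups of rank two. Call $Q$ \emph{(T)-trivial} if every $Q$-valued cocycle for a probability measure preserving action of a property (T) group is a coboundary.

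\begin{theorem}\label{B}
Let $Q$ and $Q'$ be infinite, torsion-free, (T)-trivial groups with given finite generating sets. If $G(Q)$ and $G(Q')$ are measure equivalent, then the graphs $\Gamma(Q)$ and $\Gamma(Q')$ are isomorphic. In particular, $Q$ and $Q'$ are quasi-isometric.

The same conclusion holds if $G(Q)\times\Z$ and $G(Q')\times\Z$ are measure equivalent.
\end{theorem}

The last assertion also provides continuum many measure equivalence classes of groups of type FP whose $\ell^2$-Betti numbers all vanish.

Kazhdan subgroups of amalgams were first located measurably by Adams and Spatzier \cite{AS}. Matching up the vertex groups of two measure equivalent amalgams is central to the work of Kida \cite{Ki11} and of Alvarez and Gaboriau \cite{AG}. The idea of extracting a combinatorial object from a measure equivalence appears for the curve complex in \cite{Ki10}, and for extension graphs of right-angled Artin groups and graph products in \cite{HH,EH}. In Theorem \ref{B} the object recovered is a prescribed infinite Cayley graph, and it is encoded by attaching only finitely many cells of dimension at most two. This is what allows us to keep type FP.

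The proof of Theorem \ref{A} has four ingredients.
\begin{enumerate}
\item (Proposition \ref{leary} and Corollary \ref{learyT}) Among Leary's groups there are continuum many pairwise non-quasi-isometric (T)-trivial groups $Q$, each acting freely and cocompactly on an acyclic $2$-complex.
\smallskip
\item (Theorem \ref{nerve}) Suppose that a family of property (T) subgroups of $G$ captures all $G$-valued cocycles of property (T) groups. Then the simplicial complex recording which subfamilies have infinite intersection is a measure equivalence invariant.
\smallskip
\item (Proposition \ref{blocks}) The group $G(Q)$ has such a family, and $\Gamma(Q)$ can be read off from the resulting complex.
\smallskip
\item (Corollary \ref{peripheral}) Measure equivalence passes from relatively hyperbolic groups to peripheral subgroups of the form $G(Q)\times\Z$.
\end{enumerate}
The first three give Theorem \ref{B} and part (1) of Theorem \ref{A}. For part (2) we realize $G(Q)\times\Z$ as the peripheral subgroup of a property (T) group and use the fourth. For part (3) we apply Davis's reflection group trick to $G(Q)$, and observe that it replaces the simplicial complex by a disjoint union of copies of itself.

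\section{Preliminaries}

\subsection{Terminology}
All groups are countable, all probability spaces are standard, and null sets are ignored. We abbreviate ``probability measure preserving'' to \emph{pmp}. A \emph{Kazhdan group} is a group with property (T). A subgroup $F<K$ is \emph{malnormal} if $F\cap kFk^{-1}=\{1\}$ for all $k\in K\setminus F$.

Let $\Lambda\curvearrowright(X,\mu)$ be a pmp action. A \emph{cocycle} is a measurable map $c:\Lambda\times X\to H$ with $c(gg',x)=c(g,g'x)c(g',x)$. The cocycles \emph{cohomologous} to $c$ are those of the form $\psi(gx)c(g,x)\psi(x)^{-1}$, with $\psi:X\to H$ measurable. A measurable map $\varphi$ from $X$ to an $H$-space is \emph{equivariant} if $\varphi(gx)=c(g,x)\varphi(x)$.

\begin{definition}
Let $c:\Lambda\times X\to H$ be a cocycle and let $\cL$ be a family of subgroups of $H$.
\begin{enumerate}
\item We say that $c$ \emph{reduces to} $\cL$ if $X$ has a countable partition into $\Lambda$-invariant measurable sets, on each of which $c$ is cohomologous to a cocycle with values in a member of $\cL$.
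\item We say that $c$ is \emph{proper} if the map $g\mapsto c(g,x)$ is finite-to-one for almost every $x$.
\end{enumerate}
\end{definition}

Reductions can be composed: once $c$ has been reduced to $\cL$, each of the resulting cocycles may be reduced further.

We use Poincar\'e recurrence in the following form. If $\Lambda$ is infinite and $W\subset X$ is measurable, then for almost every $x\in W$ there are infinitely many $g\in\Lambda$ with $gx\in W$.

\begin{lemma}\label{basic}
Let $c:\Lambda\times X\to H$ be a cocycle.
\begin{enumerate}
\item If there is an equivariant map from $X$ to a countable $H$-set $D$, then $c$ reduces to the family of stabilizers of points of $D$.
\item Suppose that $\Lambda$ is infinite and $c$ is proper, and let $X'\subset X$ be invariant and non-null. Then the restriction of $c$ to $\Lambda\times X'$ does not reduce to the family of finite subgroups, and there is no equivariant map $X'\to\Prob(H)$.
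\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\varphi:X\to D$ be equivariant. The preimages of the $H$-orbits form an invariant partition of $X$. On the preimage of $Hd$, choose $\psi$ measurable with $\psi(x)\varphi(x)=d$. Then $\psi(gx)c(g,x)\psi(x)^{-1}$ fixes $d$.

(2) Suppose that $\psi(gx)c(g,x)\psi(x)^{-1}$ lies in a finite group $F$ on a non-null invariant set. Take a non-null subset $W$ on which $\psi$ has a constant value $h$. Then $c(g,x)\in h^{-1}Fh$ whenever $x,gx\in W$, so recurrence contradicts properness. Finally, sending a probability measure on $H$ to its set of atoms of maximal mass is an $H$-map to the nonempty finite subsets of $H$. These have finite stabilizers, so the last assertion follows from (1).
\end{proof}

\subsection{Measure equivalence}\label{sec:ME}
We rely on the description of measure equivalence by stable orbit equivalence, see \cite[Section 3]{Fu} and \cite[Section 6]{Ga02}. If two infinite groups $G$ and $H$ are measure equivalent, there are free ergodic pmp actions $G\curvearrowright X$ and $H\curvearrowright Y$, non-null sets $X_0\subset X$ and $Y_0\subset Y$, and a measure scaling isomorphism $\theta:X_0\to Y_0$ such that
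\[
\theta(Gx\cap X_0)=H\theta(x)\cap Y_0\qquad(x\in X_0).
\]
Conversely, two groups having free pmp actions related in this way are measure equivalent. For the converse the actions need not be ergodic.

By ergodicity there is a finite-to-one measurable map $r:X\to X_0$ which is the identity on $X_0$ and satisfies $r(x)\in Gx$. The formula
\[
\theta(r(gx))=c(g,x)\,\theta(r(x))
\]
defines a cocycle $c:G\times X\to H$. It is proper, because $r$ is finite-to-one and $G$ acts freely. In the same way $\theta^{-1}$ gives a proper cocycle $c':H\times Y\to G$. We call $c$ and $c'$ the \emph{associated cocycles}.

\subsection{Leary's groups}
A group which acts freely on an acyclic $2$-complex, with finitely many orbits of cells, has type FP and cohomological dimension at most $2$. Indeed, the cellular chain complex is a finite free resolution of $\Z$. Let
\[
J=\langle a_i,\ i\in\Z/4\Z\mid a_ia_{i+1}a_i^{-1}=a_{i+1}^2\rangle
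\]
be Higman's group \cite{Hi}.

\begin{proposition}[Leary \cite{Le}; Kropholler--Leary--Soroko \cite{KLS}]\label{leary}
There is a family $\mathcal Q$ of continuum many pairwise non-quasi-isometric infinite finitely generated groups such that every $Q\in\mathcal Q$
\begin{enumerate}
\item acts freely and cocompactly on an acyclic $2$-complex, and
\item acts on a countable finite-dimensional CAT(0) cube complex in such a way that the stabilizer of each cube is trivial or isomorphic to $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a finite connected flag complex $L$ and a set $S\subset\Z$, Leary constructs a group $G_L(S)$ acting on a countable CAT(0) cube complex of dimension $\dim L+1$. The action preserves a height function. It is free away from the vertices with height outside $S$, and these have stabilizers isomorphic to $\pi_1(L)$. A level set at non-integer height is a free cocompact $G_L(S)$-complex of dimension $\dim L$, and it is acyclic when $L$ and its universal cover are acyclic \cite{Le}. The main theorem of \cite{KLS} states that if $L$ is not simply connected, then the groups $G_L(S)$ form continuum many quasi-isometry classes. Take for $L$ a flag triangulation of the presentation complex of $J$, which is acyclic and aspherical \cite{DyV}.
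\end{proof}

\section{Cocycle rigidity}

This section contains two reduction results. The first extends the theorem of Adams and Spatzier \cite{AS} from trees to cube complexes, by the argument which Niblo and Reeves \cite{NR} used for homomorphisms. It is familiar to experts, and we include the proof.

\begin{proposition}\label{cubes}
Let $H$ act on a countable finite-dimensional CAT(0) cube complex $\Sigma$. Let $\Lambda$ be a Kazhdan group and $\Lambda\curvearrowright(X,\mu)$ a pmp action. Then every cocycle $c:\Lambda\times X\to H$ reduces to the family of stabilizers of cubes of $\Sigma$.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}(1) and an exhaustion argument, it suffices to find an equivariant map to the set of cubes which is defined on some non-null invariant set.

The combinatorial metric $d$ on the vertex set $V$ of $\Sigma$ is conditionally negative definite \cite{NR}. By Schoenberg's theorem, for each $t>0$ there is a Hilbert space $\mathcal H_t$, densely spanned by unit vectors $e_v$ for $v\in V$, with $\langle e_v,e_w\rangle=e^{-td(v,w)}$. The group $H$ acts unitarily by $he_v=e_{hv}$. Let $\Lambda$ act on $L^2(X,\mathcal H_t)$ by $(g\xi)(gx)=c(g,x)\xi(x)$. Fix $o\in V$. For every $g\in\Lambda$, the constant function $\xi_0=e_o$ satisfies
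\[
\langle g\xi_0,\xi_0\rangle=\int_Xe^{-td(c(g,x)o,o)}\,d\mu(x)\longrightarrow 1\qquad\text{as }t\to0.
\]
Property (T) therefore gives a nonzero invariant vector $\xi\in L^2(X,\mathcal H_t)$ for some $t>0$.

The set $X'=\{x\mid\xi(x)\neq0\}$ is invariant and non-null. For $x\in X'$ put $f_x(v)=|\langle\xi(x),e_v\rangle|$. This function is bounded and not identically zero. Approximating $\xi(x)$ by finite linear combinations of the $e_w$ shows that $f_x(v)\to0$ as $d(o,v)\to\infty$. Hence
\[
B(x)=\{v\in V\mid f_x(v)>\tfrac12\sup f_x\}
\]
is a nonempty bounded set, and it depends measurably and equivariantly on $x$.

Being finite-dimensional, $\Sigma$ is a complete CAT(0) space. So $B(x)$ has a unique circumcenter $z(x)$ \cite[II.2.7]{BH}. The map $z$ is measurable: if $V=\{v_1,v_2,\dots\}$, then $z(x)$ is the limit of the circumcenters of the finite sets $B(x)\cap\{v_1,\dots,v_m\}$. Sending $x$ to the smallest cube containing $z(x)$ gives the required map.
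\end{proof}

The proposition applies to trees. For an action on a tree without inversions, it reduces $c$ to the vertex stabilizers.

\begin{corollary}\label{learyT}
The group $\Z$ and all groups in $\mathcal Q$ are (T)-trivial.
\end{corollary}

\begin{proof}
By Proposition \ref{cubes}, the class of (T)-trivial groups is closed under amalgamated products and HNN extensions. It therefore contains $\Z$ and the Baumslag--Solitar group $BS(1,2)$. It also contains $J$, which is an amalgam of two groups of the form $BS(1,2)*_{\Z}BS(1,2)$ \cite{Hi}. Now apply Proposition \ref{cubes} to the action in Proposition \ref{leary}(2).
\end{proof}

For the second result, let $H$ be a finitely generated torsion-free group which is hyperbolic relative to an infinite proper subgroup $E$, and let $M$ be its Bowditch boundary. We use the following facts.
\begin{itemize}
\item The subgroup $E$ is malnormal. The space $M$ is compact and metrizable, and $H$ acts properly discontinuously, hence freely, on the space $M^{(3)}$ of triples of distinct points. The parabolic points form one orbit, isomorphic to $H/E$. Every other point has trivial or infinite cyclic stabilizer \cite{Bo}.
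\item The orbit equivalence relation of $H\curvearrowright M$ is hyperfinite \cite{Kar}.
\item For an ergodic pmp action of a Kazhdan group, a measurable map sending orbits into classes of a hyperfinite Borel equivalence relation sends a conull set into a single class \cite[Appendix A]{HK}.
\end{itemize}
The first half of the next proof is Adams's maximal support argument \cite{Ad}. For hyperbolic targets it is used in the same way in \cite{HK} and \cite[Section 3]{IT}.

\begin{proposition}\label{relhyp}
Let $H$ and $E$ be as above. Let $\Lambda=\Lambda_0\times\Z$, where $\Lambda_0$ contains an infinite Kazhdan group $K$, and let $\Lambda\curvearrowright(X,\mu)$ be a pmp action. Then every proper cocycle $c:\Lambda\times X\to H$ reduces to the family of conjugates of $E$.
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the set of measurable maps $\nu:X\to\Prob(M)$ which are equivariant for the central subgroup $\Z$. It is nonempty because $\Z$ is amenable, and it is closed under countable convex combinations.

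Let $\nu\in\mathcal M$. We claim that $|\supp\nu_x|\leq2$ almost everywhere. On the $\Z$-invariant set where this fails, restrict $\nu_x^{\otimes3}$ to $M^{(3)}$ and normalize. Then push forward by a Borel $H$-map $M^{(3)}\to H$, which exists because the action is free and properly discontinuous. The result is a $\Z$-equivariant map to $\Prob(H)$, so the set is null by Lemma \ref{basic}(2).

Taking a convex combination of a maximizing sequence, we find $\nu\in\mathcal M$ for which $\int|\supp\nu_x|\,d\mu(x)$ is maximal. Put $A(x)=\supp\nu_x$. For any $\nu'\in\mathcal M$, maximality applied to $(\nu+\nu')/2$ gives $\supp\nu'_x\subset A(x)$. Since $\Z$ is central, the map $x\mapsto c(g,x)^{-1}\nu_{gx}$ belongs to $\mathcal M$ for every $g\in\Lambda$. Thus $A(gx)\subset c(g,x)A(x)$, and the same inclusion for $g^{-1}$ yields
\[
A(gx)=c(g,x)A(x)\qquad(g\in\Lambda).
\]

Let $X'$ be the invariant set of $x$ for which $A(x)$ contains no parabolic point, and suppose that it is non-null. The group $K$ acts on
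\[
\widetilde X=\{(x,\zeta)\mid x\in X',\ \zeta\in A(x)\}\qquad\text{by}\qquad k(x,\zeta)=(kx,c(k,x)\zeta).
\]
This action preserves the finite measure obtained by integrating the counting measures on the fibers. The cocycle $c$ lifts to a proper cocycle on $\widetilde X$. Choose an ergodic component on which the lift is proper. By the last two facts above, the equivariant map $(x,\zeta)\mapsto\zeta$ sends this component into a single non-parabolic orbit. By Lemma \ref{basic}(1), the lift reduces on this component to a cyclic group. By Corollary \ref{learyT} it then reduces to the trivial group, which contradicts Lemma \ref{basic}(2).

Hence the parabolic points in $A(x)$ define an equivariant map from $X$ to the subsets of $H/E$ with one or two elements. By malnormality, the stabilizer of such a subset is trivial or a conjugate of $E$. Lemma \ref{basic}(1) completes the proof.
\end{proof}

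\section{The nerve of a family of subgroups}

We now turn reductions of cocycles into invariants of groups.

\begin{definition}
Let $\cK$ be a countable, conjugation invariant family of infinite subgroups of a group $G$.
\begin{enumerate}
\item The family $\cK$ is \emph{separated} if $K\cap K'$ has infinite index in $K$ for all distinct $K,K'\in\cK$.
\item It is \emph{controlling} if it is separated, its members are Kazhdan groups, and every $G$-valued cocycle for a pmp action of a Kazhdan group reduces to the union of $\cK$ and the family of finite subgroups.
\item The \emph{nerve} $\cN(\cK)$ is the simplicial complex with vertex set $\cK$ whose simplices are the nonempty finite subfamilies with infinite intersection.
\end{enumerate}
\end{definition}

\begin{lemma}\label{matching}
Let $G$ and $H$ be infinite measure equivalent groups, with associated cocycles $c$ and $c'$. Let $\cK$ and $\cL$ be separated families in $G$ and $H$. Suppose that $c|_{K\times X}$ reduces to $\cL$ for every $K\in\cK$, and that $c'|_{L\times Y}$ reduces to $\cK$ for every $L\in\cL$.

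Then there is a bijection $f:\cK\to\cL$ which induces an isomorphism $\cN(\cK)\to\cN(\cL)$, and such that $K$ is measure equivalent to $f(K)$ for every $K\in\cK$.
\end{lemma}

\begin{proof}
In the notation of Subsection \ref{sec:ME}, use $\theta$ to identify $X_0$ and $Y_0$ with a single space $Z$. For $A<G$, let $\cR_A$ be the restriction to $Z$ of the orbit equivalence relation of $A\curvearrowright X$. For $B<H$, define $\cS_B$ in the same way from $B\curvearrowright Y$. Since the actions are free,
\begin{equation}\label{meet}
\cR_A\cap\cR_{A'}=\cR_{A\cap A'}\qquad\text{and}\qquad\cS_B\cap\cS_{B'}=\cS_{B\cap B'}.
\end{equation}

Let $K\in\cK$. Suppose that $\psi(kx)c(k,x)\psi(x)^{-1}\in L$ for all $k\in K$, on some $K$-invariant set. Let $W$ be the part of this set which lies in $Z$ and on which $\psi$ takes a given value $h$. If $x,kx\in W$, then $c(k,x)\in h^{-1}Lh$. Thus $\cR_K|_W\subset\cS_{h^{-1}Lh}$.

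We obtain in this way a countable partition $\mathcal P_K$ of $Z$ in which each piece $W$ has a label $L\in\cL$ with $\cR_K|_W\subset\cS_L$. Symmetrically, each $L\in\cL$ gives a countable partition $\mathcal P'_L$ of $Z$ in which each piece $W'$ has a label $K\in\cK$ with $\cS_L|_{W'}\subset\cR_K$.

There are only countably many finite intersections of pieces of all these partitions. Fix $z\in Z$ lying in none of those that are null. Let $f(K)$ be the label of the piece of $\mathcal P_K$ containing $z$, and let $f'(L)$ be the label of the piece of $\mathcal P'_L$ containing $z$. Let $W_K$ be the intersection of the pieces of $\mathcal P_K$ and $\mathcal P'_{f(K)}$ that contain $z$. Then $W_K$ is non-null and
\begin{equation}\label{sandwich}
\cR_K|_{W_K}\subset\cS_{f(K)}|_{W_K}\subset\cR_{f'(f(K))}|_{W_K}.
\end{equation}

Put $K_0=K\cap f'(f(K))$. By \eqref{sandwich} and freeness, $kW_K\cap W_K$ is null for every $k\in K\setminus K_0$. So the translates of $W_K$ by representatives of $K/K_0$ are pairwise disjoint. They have the same positive measure, and therefore $K_0$ has finite index in $K$. As $\cK$ is separated, $f'(f(K))=K$. By symmetry $f(f'(L))=L$ for all $L$, so $f$ is a bijection. Moreover, the inclusions in \eqref{sandwich} are equalities.

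Given $K_1,\dots,K_m\in\cK$, put $A=\bigcap_iK_i$, $B=\bigcap_if(K_i)$ and $W=\bigcap_iW_{K_i}$. The set $W$ is non-null by the choice of $z$, and \eqref{meet} gives $\cR_A|_W=\cS_B|_W$. By recurrence and freeness, the classes of this relation are infinite exactly when $A$ is infinite, and exactly when $B$ is infinite. Thus $f$ is an isomorphism of nerves. For $m=1$, the same equality shows that $K_1$ and $f(K_1)$ are measure equivalent.
\end{proof}

\begin{theorem}\label{nerve}
Let $G$ and $H$ be infinite groups with controlling families $\cK$ and $\cL$. If $G$ and $H$ are measure equivalent, then $\cN(\cK)\cong\cN(\cL)$.
\end{theorem}

\begin{proof}
The associated cocycles are proper. By Lemma \ref{basic}(2), no finite subgroup occurs when we reduce their restrictions to members of $\cK$ or $\cL$. Hence Lemma \ref{matching} applies.
\end{proof}

\begin{corollary}\label{peripheral}
For $i=1,2$, let $H_i$ be a finitely generated torsion-free group which is hyperbolic relative to a proper subgroup $E_i=G_i\times\Z$. Suppose that each $G_i$ contains an infinite Kazhdan group. If $H_1$ and $H_2$ are measure equivalent, then so are $E_1$ and $E_2$.
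\end{corollary}

\begin{proof}
The conjugates of $E_i$ form a separated family, since $E_i$ is malnormal. Proposition \ref{relhyp} verifies the remaining hypotheses of Lemma \ref{matching}.
\end{proof}

\section{Groups that remember a Cayley graph}\label{sec:construction}

\subsection{The construction}
Fix an infinite torsion-free hyperbolic Kazhdan group $K$ with a finite $2$-dimensional classifying space. Such groups are provided by the graphical small cancellation construction of \cite{OW}. Every non-elementary torsion-free hyperbolic group contains a malnormal free subgroup of rank two \cite[Theorem C]{Kap}. Fix such a subgroup $F=\langle a,b\rangle$ of $K$.

Let $Q$ be an infinite torsion-free group with a finite generating set, and let $S$ be the set of elements of word length $1$ or $2$. The edges of $\Gamma=\Gamma(Q)$ are the pairs $\{q,qs\}$ with $q\in Q$ and $s\in S$. Since $\Gamma$ is the square of an infinite connected graph, every edge of $\Gamma$ lies in a triangle. For the same reason $\Gamma$ is \emph{$2$-connected}, that is, it stays connected after any one vertex is removed.

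As $Q$ has no involutions, we can write $S=S_+\sqcup S_+^{-1}$. Each edge of $\Gamma$ then equals $\{q,qs\}$ for a unique pair $(q,s)\in Q\times S_+$.

\begin{definition}
Let $P=Q*\langle x\rangle$, where $x$ has infinite order. For each $s\in S_+$ let $K_s$ be a copy of $K$, with elements $a_s,b_s$ corresponding to $a,b$. Define
\[
G(Q)=\big\langle\,P,\ K_s\ (s\in S_+)\ \big|\ a_s=x,\ \ b_s=sxs^{-1}\ \ (s\in S_+)\,\big\rangle.
\]
Let $\cK(Q)$ be the family of conjugates in $G(Q)$ of the groups $K_s$.
\end{definition}

The subgroup $F_s=\langle x,sxs^{-1}\rangle$ of $P$ is free of rank two. So $G(Q)$ is the fundamental group of a star-shaped graph of groups, with center $P$, leaves $K_s$ and edge groups $F_s$. Its Bass--Serre tree $T$ is bipartite. We call the two kinds of vertices \emph{$P$-vertices} and \emph{$K$-vertices}.

\begin{lemma}\label{acyclic}
If $Q$ acts freely and cocompactly on an acyclic $2$-complex, then so does $G(Q)$.
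\end{lemma}

\begin{proof}
Let $Y$ be such a complex for $Q$, and put $B_P=(Y/Q)\vee S^1$. There is a natural epimorphism $\pi_1(B_P)\to P$. The corresponding cover consists of copies of $Y$ joined by edges in the pattern of a tree, so it is acyclic.

For each $s\in S_+$ take a finite $2$-dimensional classifying space $B_s$ for $K_s$ and a wedge $R_s$ of two circles. Attach the ends of $R_s\times[0,1]$ to $B_P$ and $B_s$, along edge loops representing $x,sxs^{-1}$ and $a_s,b_s$ respectively. This gives a finite $2$-complex $B$ with an epimorphism $\pi_1(B)\to G(Q)$.

The corresponding cover of $B$ is a tree of spaces over $T$, with acyclic vertex spaces. Its edge spaces are trees, since each $\pi_1(R_s)$ injects into $G(Q)$. By the Mayer--Vietoris sequence, the cover is acyclic.
\end{proof}

\subsection{Recovering the graph}
Let $\cN$ be a simplicial complex. A \emph{triad} in $\cN$ is a set of three maximal simplices which meet pairwise but have no common vertex. Let $\Delta(\cN)$ be the graph whose vertices are the maximal simplices of $\cN$, two of them being adjacent if they lie in a common triad. A \emph{block} of a graph is a maximal $2$-connected subgraph.

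\begin{proposition}\label{blocks}
The family $\cK=\cK(Q)$ is separated. The graph $\Delta(\cN(\cK))$ is a nonempty union of blocks, and each block is isomorphic to $\Gamma(Q)$. If $Q$ is (T)-trivial, then $\cK$ is controlling.
\end{proposition}

\begin{proof}
The members of $\cK$ are the stabilizers of the $K$-vertices of $T$. We first determine how they intersect.

\begin{claim}\label{c1}
Two distinct $K$-vertices fixed by a nontrivial element have a common neighbor.
\end{claim}

Since $F$ is malnormal in $K$, no nontrivial element fixes two distinct edges at a $K$-vertex. So the geodesic between the two given vertices has no $K$-vertex in its interior, which proves the claim.

\medskip
The group $G(Q)$ is transitive on $P$-vertices, so we examine the vertex $v_0$ with stabilizer $P$. Write $P=N\rtimes Q$, where $N$ is free on the elements $x_q=qxq^{-1}$, $q\in Q$. For an edge $e=\{q,r\}$ of $\Gamma$, put $N_e=\langle x_q,x_r\rangle$. Let $\mathcal T$ be the Cayley tree of $N$ for the basis $(x_q)$. We call the subtree spanned by a coset $nN_e$ a \emph{sheet}, and the subtree spanned by a coset $n\langle x_q\rangle$ a \emph{line}.

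The edges of $T$ at $v_0$ are the cosets $nqF_s$, with $n\in N$, $q\in Q$ and $s\in S_+$. We have $qF_sq^{-1}=N_e$ for $e=\{q,qs\}$, and $e$ determines $(q,s)$. Therefore $nqF_s\mapsto nN_e$ is a bijection from the edges at $v_0$ to the sheets. We use it to identify the neighbors of $v_0$ with sheets. The edge corresponding to $nN_e$ has stabilizer $nN_en^{-1}$.

\begin{claim}\label{c2}
Consider a set of at least two neighbors of $v_0$. If the corresponding sheets contain a common line, then the intersection of the vertex stabilizers is infinite cyclic. Otherwise it is trivial.
\end{claim}

An element fixing two neighbors of $v_0$ fixes the edges joining them to $v_0$. So we have to intersect groups of the form $nN_en^{-1}$. A nontrivial element of $N$ lies in $nN_en^{-1}$ exactly when its axis in $\mathcal T$ lies in the sheet $nN_e$. The intersection of $nN_e$ and $n'N_{e'}$ is empty or a coset of $N_e\cap N_{e'}$. Hence two distinct sheets are disjoint, meet in a vertex, or meet in a line. Only in the last case does their intersection contain an axis. The stabilizer of the line $n\langle x_q\rangle$ in $N$ is $n\langle x_q\rangle n^{-1}$, and the claim follows.

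\medskip
Since $K$ is not virtually cyclic, the two claims show that distinct $K$-vertices have distinct stabilizers, and that $\cK$ is separated. They also describe the nerve. For a line $\ell$, let $\sigma(\ell)$ be the set of the $|S|\geq2$ sheets which contain $\ell$. Any two of these sheets intersect exactly in $\ell$, and every sheet contains a line. Moreover, vertices of a tree that are pairwise at distance two have a single common neighbor. It follows that the maximal simplices of $\cN(\cK)$ are the sets $\sigma(\ell)$ and their translates. Each of them determines its $P$-vertex and its line.

\begin{claim}\label{c3}
Up to translation by $G(Q)$, the triads are exactly the sets
\[
\big\{\sigma(n\langle x_{q_1}\rangle),\ \sigma(n\langle x_{q_2}\rangle),\ \sigma(n\langle x_{q_3}\rangle)\big\},
\]
where $n\in N$ and $q_1,q_2,q_3$ span a triangle in $\Gamma$.
\end{claim}

Such a set is a triad. Indeed, the sheet $nN_{\{q_i,q_j\}}$ contains the $i$th and $j$th lines, and no sheet has edges with three different labels.

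Conversely, let $\{\sigma_1,\sigma_2,\sigma_3\}$ be a triad and pick $u_{ij}\in\sigma_i\cap\sigma_j$. The three $K$-vertices $u_{ij}$ are distinct and pairwise at distance two in $T$. So they have a common neighbor, which we may take to be $v_0$. Each $\sigma_i$ contains two of them. Hence $\sigma_i=\sigma(\ell_i)$, where $\ell_i$ is the intersection of these two sheets.

The three sheets $u_{ij}$ are pairwise intersecting subtrees of $\mathcal T$. By Helly's property for trees they have a common vertex $n$, and $n$ lies on each $\ell_i$. Thus $\ell_i=n\langle x_{q_i}\rangle$ for distinct $q_1,q_2,q_3\in Q$. Since $\ell_i$ and $\ell_j$ lie in a common sheet, $\{q_i,q_j\}$ is an edge of $\Gamma$. This proves the claim.

\medskip
By Claim \ref{c3}, the graph $\Delta(\cN(\cK))$ is a disjoint union of isomorphic graphs, one for each $P$-vertex. The vertices of the graph belonging to $v_0$ are the lines. As every edge of $\Gamma$ lies in a triangle, this graph is the union over $n\in N$ of the copies $\Gamma_n$ of $\Gamma$ given by $q\mapsto n\langle x_q\rangle$.

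The bipartite graph which joins each $n\in N$ to the lines through $n$ is a tree. It is the Bass--Serre tree of the decomposition of $N$ as the free product of the groups $\langle x_q\rangle$. So the graphs $\Gamma_n$ are glued along single vertices in the pattern of a tree, and every cycle lies in one of them. Since $\Gamma$ is $2$-connected, the graphs $\Gamma_n$ are the blocks.

Finally, assume that $Q$ is (T)-trivial, and let $c$ be a $G(Q)$-valued cocycle for a pmp action of a Kazhdan group. Proposition \ref{cubes}, applied to $T$, reduces $c$ to $\cK\cup\{P\}$. The group $P=Q*\Z$ is (T)-trivial, by the same proposition. Hence $\cK$ is controlling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{blocks}, the families $\cK(Q)$ and $\cK(Q')$ are controlling. If $G(Q)$ and $G(Q')$ are measure equivalent, Theorem \ref{nerve} shows that the two nerves are isomorphic. The graph $\Delta(\cN)$ depends only on the simplicial complex $\cN$. Comparing blocks, we get $\Gamma(Q)\cong\Gamma(Q')$.

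The group $G(Q)\times\Z$ acts on a line with all stabilizers equal to $G(Q)$. By Proposition \ref{cubes}, the family $\cK(Q)$ is controlling in $G(Q)\times\Z$ as well. So the same argument proves the last assertion.
\end{proof}

\section{Proof of Theorem \ref{A}}

Let $\mathcal Q$ be the family from Proposition \ref{leary}, and choose a finite generating set for each of its members. These groups are torsion-free, having finite cohomological dimension, and they are (T)-trivial by Corollary \ref{learyT}. The graphs $\Gamma(Q)$, $Q\in\mathcal Q$, are pairwise non-isomorphic, because the groups are pairwise non-quasi-isometric.

\subsection{Groups of dimension two}

\begin{proof}[Proof of Theorem \ref{A}(1)]
For $Q\in\mathcal Q$, Lemma \ref{acyclic} shows that $G(Q)$ has type FP and cohomological dimension at most $2$. The dimension equals $2$ because $G(Q)$ contains the non-free group $K$. By Theorem \ref{B}, these groups are pairwise non-measure equivalent.
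\end{proof}

\subsection{Groups with property (T)}

\begin{lemma}\label{embed}
Let $E$ be an infinite group of type FP. Then $E$ is a proper subgroup of a Kazhdan group $H$ of type FP which is hyperbolic relative to $E$.
\end{lemma}

\begin{proof}
The torsion-free group $E*K$ is hyperbolic relative to $E$. The subgroup $K$ is suitable in the sense of Osin \cite{Os}: it contains two non-commensurable hyperbolic elements whose maximal elementary subgroups intersect trivially. We apply \cite[Theorem 2.4]{Os} to a finite generating set of $E$. It gives an epimorphism $\eta:E*K\to H$ with the following properties.
\begin{itemize}
\item The map $\eta$ is injective on $E$, and $H$ is hyperbolic relative to $\eta(E)$.
\item The images of the chosen generators of $E$ lie in $\eta(K)$.
\item The subgroup $\eta(K)$ is suitable in $H$.
\item Every element of finite order in $H$ is the image of an element of finite order.
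\end{itemize}
Thus $H=\eta(K)$ is a torsion-free Kazhdan group, and $\eta(E)\neq H$. We identify $E$ with $\eta(E)$.

A relatively hyperbolic group acts, with finitely many orbits of simplices, on a contractible relative Rips complex in which each simplex stabilizer is finite or conjugate to a peripheral subgroup \cite{MP}. For $H$, the chain complex is a finite resolution of $\Z$ by finite direct sums of copies of $\Z H$ and $\Z[H/E]$. Since $E$ has type FP, induction from $E$ to $H$ gives a finite resolution of $\Z[H/E]$ by finitely generated projective modules. Hence $\Z$ has such a resolution too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
For $Q\in\mathcal Q$, the group $G(Q)\times\Z$ has type FP. Let $H(Q)$ be the Kazhdan group which Lemma \ref{embed} provides for it. Suppose that $H(Q)$ and $H(Q')$ are measure equivalent. By Corollary \ref{peripheral}, so are $G(Q)\times\Z$ and $G(Q')\times\Z$. Theorem \ref{B} then gives $Q=Q'$.
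\end{proof}

\subsection{Poincar\'e duality groups}
Fix $n\geq4$ and $Q\in\mathcal Q$, and write $G=G(Q)$. We recall the acyclic version of the reflection group trick from \cite{Da98}, see also \cite[Chapter 11]{Da08}.

By Lemma \ref{acyclic}, there is a finite $2$-complex with an acyclic regular $G$-cover. As $n\geq4$, this complex is homotopy equivalent to a compact orientable $n$-manifold $M$ with nonempty boundary, built from handles of index at most $2$. Let $\widehat M$ be the corresponding acyclic $G$-cover of $M$.

Take the barycentric subdivision of a PL triangulation of $\partial M$, and lift it to a flag triangulation $L$ of $\partial\widehat M$. Let $W$ be the right-angled Coxeter group with one generator for each vertex of $L$, in which two generators commute when they are adjacent. The group $G$ permutes the generators freely, and we put
\[
D_n(Q)=W\rtimes G.
\]
Copies of $\widehat M$ indexed by $W$, glued along the dual cells of the vertices of $L$, form an acyclic $n$-manifold without boundary. The group $D_n(Q)$ acts on it properly and cocompactly. It has a torsion-free subgroup of finite index, and this subgroup is a Poincar\'e duality group of dimension $n$ \cite{Da98}.

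\begin{lemma}\label{davis}
Let $\widehat\cK$ be the family of all conjugates in $D_n(Q)$ of members of $\cK(Q)$. Then $\widehat\cK$ is controlling, and $\cN(\widehat\cK)$ is a disjoint union of copies of $\cN(\cK(Q))$.
\end{lemma}

\begin{proof}
Since $G$ is torsion-free and acts freely on the vertices of $L$, no nontrivial element of $G$ preserves a nonempty finite set of vertices. The generators occurring in a reduced word for an element $w\in W\setminus\{1\}$ form such a set, and this set depends only on $w$. So no nontrivial element of $G$ commutes with $w$. An element of $G\cap wGw^{-1}$ must commute with $w$, as one sees by projecting to $G$. Therefore the subgroups $wGw^{-1}$, $w\in W$, intersect pairwise trivially.

It follows that $\widehat\cK$ is the disjoint union of the families $w\cK(Q)w^{-1}$, and that members of different families intersect trivially. This shows that $\widehat\cK$ is separated, and gives the description of its nerve.

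The group $W\rtimes G$ acts on the Davis complex of $W$. This is a countable CAT(0) cube complex of dimension $n$. Its cubes are the cosets $wW_\tau$, where $\tau$ is a simplex of $L$ or is empty, and $W_\tau$ is the finite group generated by the vertices of $\tau$ \cite{Da08}. For $\tau=\emptyset$ the stabilizer is $wGw^{-1}$. For $\tau\neq\emptyset$ no nontrivial element of $G$ preserves $\tau$, so the stabilizer is the finite group $wW_\tau w^{-1}$.

By Proposition \ref{cubes}, every $D_n(Q)$-valued cocycle for a pmp action of a Kazhdan group reduces to the conjugates of $G$ and the finite subgroups. Since $\cK(Q)$ is controlling in $G$, the family $\widehat\cK$ is controlling in $D_n(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(3)]
For each $Q\in\mathcal Q$, choose a torsion-free subgroup of finite index in $D_n(Q)$. These are Poincar\'e duality groups of dimension $n$. If the subgroups chosen for $Q$ and $Q'$ are measure equivalent, then so are $D_n(Q)$ and $D_n(Q')$. By Theorem \ref{nerve}, the nerves of the two families given by Lemma \ref{davis} are isomorphic. By that lemma and Proposition \ref{blocks}, the blocks of the associated graphs are copies of $\Gamma(Q)$ and of $\Gamma(Q')$, respectively. Hence $\Gamma(Q)\cong\Gamma(Q')$, and so $Q=Q'$.
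\end{proof}

\end{document}
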